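\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Av}{\mathcal A}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Sharp Estimates for Time Averages of Euler Flows\\ on a Rotating Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how close time averages of 2D Euler flows on a convex surface of
revolution must be to zonal fields when the rotation rate $\Omega$ is large.
For initial velocities bounded in $H^1$, and for all time windows of length at
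least $1$, the non-zonal part of the average is $O(|\Omega|^{-1/3})$ in $L^2$
and $O(|\Omega|^{-1})$ in $H^{-2}$. This strengthens an estimate of M.~Taylor
in both the norm and the rate. The two rates, and those in the intermediate
Sobolev spaces, are optimal on every such surface. They are attained by smooth
stationary solutions whose non-zonal part is concentrated at a pole.
\end{abstract}

\noindent{\bf Contents}

\noindent 1. Introduction

1.1. Coordinates and conservation laws

\noindent 2. Estimates on time averages

2.1. Stability of zonal fields

2.2. A transport estimate

2.3. The main estimate

2.4. Away from the poles

\noindent 3. Stationary solutions concentrated at a pole

3.1. A model operator

3.2. A family of zonal solutions

3.3. Non-zonal solutions

\noindent 4. Further lower bounds

4.1. Rossby waves

4.2. Two waves with the same frequency

\section{Introduction}\label{s1}

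Let $M\subset\RR^3$ be a smooth closed connected surface, invariant under
rotation about the $x_3$-axis, with Gauss curvature $K>0$. An ideal fluid on
$M$, seen from a frame that turns about this axis, obeys
\beq\label{euler}
\frac{\pa u}{\pa t}+\nabla_uu=\Omega\chi Ju-\nabla p,\qquad
\operatorname{div}u=0.
\eeq
Here $\chi$ is the third component of the outward unit normal, $J$ is
counterclockwise rotation by $90^\circ$, and $\Omega\ne0$. We consider smooth
solutions, which exist for all time \cite[\S2.3]{T}, and write
$w=\operatorname{rot}u$ for the vorticity. Let $\Pi$ denote averaging over the
rotations of $M$. Its range consists of the zonal functions and fields. Our
subject is the size of $(I-\Pi)\Av_{S,T}u$, where
\[
\Av_{S,T}u=\frac1T\int_S^{S+T}u(t)\,dt .
\]

Cheng and Mahalov \cite{CM} proved that on $S^2$, for data in $H^k$ with
$k\ge3$, this quantity is $O(|\Omega|^{-1})$ in $H^{k-3}$, as long as $S+T$ is
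at most a constant times $\|u(0)\|_{H^k}^{-1}$. Taylor
\cite[Proposition 3.2.3]{T} treated all the surfaces above and removed the
restriction on time, at the cost of a weaker norm and a slower rate. For
$T\ge1$ and $|\Omega|\ge1$, his estimate gives
\beq\label{taylor}
\|(I-\Pi)\Av_{S,T}u\|_{H^{-3,q}}\le C|\Omega|^{-1/q},\qquad 1<q<\infty,
\eeq
with $C$ depending on $q$ and $\|w(0)\|_{L^\infty}$. He also proved that a
zonal field is stable in $H^1$ when its absolute vorticity $w-\Omega\chi$ has
nonvanishing derivative with respect to the area coordinate
\cite[Theorem 4.1.1]{T}. For stability on the sphere see \cite{CaM,CG,CGLZ}.
Zonal limits have since been studied for the shallow water equations, on
bounded time intervals \cite{CS1,CS2}, and there is a long time result for the
Navier--Stokes equations \cite{Wi}. We know of no earlier improvement of
\eqref{taylor} for the Euler equation.

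Set
\beq\label{param}
W=\|w(0)\|_{L^2},\qquad \ep=\frac W{|\Omega|},\qquad \tau=\frac1{|\Omega|T}.
\eeq
We obtain the following results.

\medskip\noindent
(A) For every $s\le1$, and all $S\in\RR$, $T>0$,
\beq\label{main}
\|(I-\Pi)\Av_{S,T}u\|_{H^s}\le
CW\Bigl(\ep^{\min\{1,(1-s)/3\}}+\tau^{\min\{1,(1-s)/2\}}\Bigr),
\eeq
with $C$ depending only on $M$ and $s$. In particular,
\[
\|(I-\Pi)\Av_{S,T}u\|_{L^2}\le CW(\ep^{1/3}+\tau^{1/2}),\qquad
\|(I-\Pi)\Av_{S,T}u\|_{H^{-2}}\le \frac C{|\Omega|}\Bigl(W^2+\frac WT\Bigr).
\]
Since $H^{-2}\subset H^{-3,q}$, the second bound replaces the rate in
\eqref{taylor} by $|\Omega|^{-1}$, for every $q$.

\medskip\noindent
(B) The exponents in \eqref{main} are optimal. This holds on every $M$ for the
exponent of $\ep$ when $-2\le s\le1$, and for the exponent of $\tau$ when
$s\le1$. It holds on $S^2$ for the exponent of $\ep$ when $s<-2$.

\medskip\noindent
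(C) The exponent $1/3$ is due to the poles. On a band that avoids them we get
the bound $CW(\ep+\tau)^{1/2}$ in $L^p$, $1\le p<2$. The power $\ep^{1/2}$ is
attained on $S^2$.

\medskip
We prove (A) and (C) for perturbations of any zonal field covered by Taylor's
stability theorem, with the size of the perturbation as the prefactor. Thus
that theorem is sharpened as well: for a fixed zonal field and large
$|\Omega|$, the non-zonal part of the average over $T\ge1$ is smaller in $L^2$
than the $H^1$ size of the perturbation by a factor $O(|\Omega|^{-1/3})$.

The hypothesis $K>0$ cannot simply be dropped. If $M$ contains a cylindrical
band, a compactly supported circular vortex in that band is stationary for
every $\Omega$. We do not decide whether (C) holds at $p=2$. Nor do we decide
whether the rate $|\Omega|^{-1/3}$ can occur, at very large times, for one
fixed smooth initial velocity. Our extremal solutions are smooth and bounded in
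$H^1$, but they depend on $\Omega$.

The paper is arranged as follows. In \S\ref{s21} we bound $\|w(t)\|_{L^2}$
independently of $t$ and $\Omega$. This is the classical pseudomomentum
argument of McIntyre and Shepherd \cite{MS,Sh}. Combined with the method of
\cite{T}, it would give \eqref{main} with an arbitrarily small loss in the
exponents, the loss coming from $H^1\not\subset L^\infty$. In \S\ref{s22} we
remove the loss. At each scale near a pole we let the test function follow the
center of the absolute vorticity, a device borrowed from the modulation theory
of solitary waves \cite{We}. We deduce (A) in \S\ref{s23} and prove the bound
in (C) in \S\ref{s24}.

In \S\ref{s3} we construct the extremal stationary solutions. Their non-zonal
part lives on the length scale $\ep^{1/3}$, which corresponds to the polar
scale identified by Siegelman, Young and Ingersoll \cite{SYI} in simulations of
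vortex crystals. The scale $\ep^{1/2}$ in (C) corresponds to that of Rhines
\cite{R}. The construction is a relative of the bifurcation of rotating
vortices from circular ones; see \cite{Bu,CCG} for the plane and \cite{GHR} for
the sphere. Other non-zonal stationary solutions on $S^2$ appear in
\cite{CG,N}. What is needed here is a solution that is exactly at rest, with
bounds that stay uniform as its scale shrinks. The remaining lower bounds are
proved in \S\ref{s4}.

\subsection{Coordinates and conservation laws}\label{s11}

Let $\theta$ be the longitude, and let $2\pi y$ be the area of the part of $M$
above a given point, so that $y\in[0,L]$. With $P(y)=x_1^2+x_2^2$, the metric
is $P^{-1}dy^2+P\,d\theta^2$, and
\[
dS=dy\,d\theta,\qquad \Delta=\pa_yP\pa_y+P^{-1}\pa_\theta^2,\qquad
P'=2\chi,\qquad \chi'=-K .
\]
The smooth zonal functions on $M$ are the smooth functions of $y\in[0,L]$; see
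\cite[\S\S3.4--3.5]{T}, where $\xi$ is a constant minus $y$. The function
$P(y)/(y(L-y))$ is smooth and positive on $[0,L]$.

Write $u=J\nabla f$ with $\int f\,dS=0$. Then $w=\Delta f$ and
$\nabla_ug=\{f,g\}:=f_yg_\theta-f_\theta g_y$. By \cite[\S2.2]{T}, the equation
\eqref{euler} is equivalent to
\beq\label{vort}
\pa_tq+\{f,q\}=0,\qquad q=w-\Omega\chi,
\eeq
that is, to $\pa_tw+\{f,w\}=\Omega Kf_\theta$. Hence $\int G(q)\,dS$ is
conserved for every continuous $G$. The angular momentum $\int yw\,dS$ is
conserved too \cite[Proposition 3.3.1]{T}.

We write $\|\cdot\|$ for the $L^2$ norm. For functions of mean zero we set
$\|f\|_s=\|(-\Delta)^{s/2}f\|$, and we take $\|u\|_{H^s}=\|f\|_{s+1}$. Thus
$\|u\|_{H^1}=\|w\|$. The function $s\mapsto\log\|f\|_s$ is convex, and $\Pi$
commutes with $\Delta$.

\section{Estimates on time averages}\label{s2}

The proof of \eqref{main} has two parts. The conservation laws show that the
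flow transports a function which stays close to $y$ in $L^2$. Any flow with
this property, whether or not it solves \eqref{euler}, has a nearly zonal time
average. In this section $C$ depends only on $M$ and, where they occur, on the
exponents $s,p$ and the band $\Sigma$.

\subsection{Stability of zonal fields}\label{s21}

Let $w_*(y)$ be the vorticity of a smooth zonal field, and assume that
$q_*=w_*-\Omega\chi$ satisfies
\beq\label{arnold}
0<\beta\le|q_*'(y)|\le\Theta\beta,\qquad 0\le y\le L .
\eeq
This is the hypothesis of \cite[Theorem 4.1.1]{T}. For $w_*=0$ it holds with
$\beta=|\Omega|\min K$ and $\Theta=\max K/\min K$. Given a solution $u$, put
\[
D=\Theta^{1/2}\|w(0)-w_*\| .
\]

\begin{proposition}\label{pstab}
We have $\|w(t)-w_*\|\le D$ for all $t$. Moreover, there is
$\eta\in C^1(\RR\times M)$, with $\|\eta(t)\|\le D/\beta$, such that
\beq\label{transp}
\pa_t(y+\eta)+\{f,y+\eta\}=0 .
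\eeq
\end{proposition}

\demo
Extend $q_*$ affinely to a $C^1$ diffeomorphism of $\RR$. Let $Y$ be its
inverse, and take $G$ with $G'=Y$. Since $G'(q_*)=y$ and $q-q_*=w-w_*$, the
quantity
\[
\int_M\bigl[G(q)-G(q_*)-G'(q_*)(q-q_*)\bigr]\,dS
\]
is conserved. Now $G''$ has one sign and
$(\Theta\beta)^{-1}\le|G''|\le\beta^{-1}$. So the absolute value of this
quantity lies between $\|w-w_*\|^2/(2\Theta\beta)$ and $\|w-w_*\|^2/(2\beta)$,
which gives the first claim. For the second, take $\eta=Y(q)-Y(q_*)$. Then
$y+\eta=Y(q)$, and \eqref{transp} follows from \eqref{vort}.
\qed

\subsection{A transport estimate}\label{s22}

In this subsection a bar denotes the average over $t\in[0,T]$.

\begin{proposition}\label{ptrans}
Let $f$ be smooth and $\eta$ be $C^1$ on $[0,T]\times M$. Assume
\eqref{transp}, and assume $\|f(t)\|_{H^2}\le U$ and $\|\eta(t)\|\le\delta$,
with $\delta>0$. If $g\in C^\infty(M)$ and $\Pi g=0$, then
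\beq\label{key}
\Bigl|\int_M\bar fg\,dS\Bigr|\le C\delta\bigl(U\|\nabla g\|+T^{-1}\|g\|\bigr).
\eeq
\end{proposition}

To each such $g$ we associate the smooth function
$\phi=(2\pi)^{-1}\int_0^{2\pi}s\,g(y,\theta+s)\,ds$. It satisfies
$\phi_\theta=g$ and $\Pi\phi=0$. Also $\|\phi\|\le C\|g\|$ and, on each circle
of latitude,
\beq\label{circle}
\sup_\theta|\nabla\phi|^2\le C\int_0^{2\pi}|\nabla g|^2\,d\theta .
\eeq
Equation \eqref{transp} reads $\pa_t\eta+\{f,\eta\}=f_\theta$, so
\[
\int fg\,dS=-\frac d{dt}\int\eta\phi\,dS+\int\eta\{f,\phi\}\,dS .
\]
If $g$ is supported in a fixed band that avoids the poles, the trace theorem
gives $\int|\nabla f|^2d\theta\le CU^2$ on each circle in the band. With
\eqref{circle}, this yields $\|\{f,\phi\}\|\le CU\|\nabla g\|$, and \eqref{key}
follows for such $g$.

It remains to work near the poles. The substitution
$(y,\theta,\eta)\mapsto(L-y,-\theta,-\eta)$ preserves \eqref{transp}, so we
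need only treat $y=0$. There we use the smooth chart
$z=\sqrt{2y}\,(\cos\theta,\sin\theta)$, on the disc $|z|\le3\rho_0$, where
$\rho_0=\sqrt L/3$. Until the end of the proof, gradients and dot products are
Euclidean in $z$. The resulting norms are equivalent to the Riemannian ones,
and \eqref{circle} still holds. We have $dS=dz$, $u=(-f_{z_2},f_{z_1})$, and
\[
\pa_tQ+u\cdot\nabla Q=0,\qquad Q=\tfrac12|z|^2+\eta,\qquad
u\cdot z=-f_\theta .
\]

For $\rho\le\rho_0$, let $v(t)$ be the mean of $u(t)$ over $\{|z|<3\rho\}$. Let
$e(t)$ be the $L^2$ norm of $\eta(t)$ over the ring
$R_\rho=\{\rho/4\le|z|\le3\rho\}$. The rescaled Poincar\'e and trace
inequalities give
\beq\label{poinc}
\|u-v\|_{L^2(|z|<3\rho)}\le C\rho U,\qquad
\int_0^{2\pi}|u(a+se^{i\theta})-v|^2\,d\theta\le CU^2,
\eeq
for $|a|\le\rho/4$ and $\rho/2\le s\le2\rho$. The vector $v$ itself need not be
$O(U)$. The next lemma shows that, up to $O(U)$, it is the velocity of a point
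that moves very little.

\begin{lemma}\label{lcenter}
There is a constant $C_*$ such that, if $C_*\delta^{1/3}\le\rho\le\rho_0$, then
some $C^1$ curve $a:[0,T]\to\RR^2$ satisfies
\[
|a|\le\rho/4,\qquad |a|\le Ce/\rho^2,\qquad |\dot a-v|\le CU .
\]
\end{lemma}

\demo
Fix a radial $b\in C_0^\infty(\{1<|z|<2\})$ with $\int b=1$, and put
$b_a(z)=\rho^{-2}b((z-a)/\rho)$. For $|a|\le\rho/4$ this is supported in
$R_\rho$. We define $a(t)$ by
\beq\label{center}
\int Q\,\nabla b_a\,dz=0,\qquad\text{equivalently}\qquad
a=\int\eta\,\nabla b_a\,dz .
\eeq
The last integral is at most $Ce\rho^{-2}\le CC_*^{-3}\rho$ in size. Its
derivative in $a$ is $-\int\eta\nabla^2b_a$, which has norm at most
$CC_*^{-3}$. Choose $C_*$ so that these bounds are at most $\rho/8$ and $1/2$.
The contraction principle gives a unique solution in $\{|a|\le\rho/4\}$, and it
is $C^1$ in $t$ by the implicit function theorem.

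Differentiating the first equation in \eqref{center} gives
\[
\Bigl(\int Q\,\nabla^2b_a\,dz\Bigr)(\dot a-v)
=\int Q\,(\nabla^2b_a)(u-v)\,dz .
\]
The matrix on the left is $I+\int\eta\nabla^2b_a$, so its inverse has norm at
most $2$. Since $\|Q\|_{L^2(R_\rho)}\le C\rho^3$, the right side is at most
$C\rho^3\cdot\rho^{-4}\cdot\rho U$ by \eqref{poinc}.
\qed

\noindent{\it Proof of Proposition \ref{ptrans}.}
If $C_*\delta^{1/3}>\rho_0$, then \eqref{key} follows from
$|\int\bar fg|\le U\|g\|\le CU\|\nabla g\|$. So assume otherwise, and take
$\rho$ and $a$ as in the lemma.

First suppose that $g$ is supported in $\{\rho/2\le|z|\le2\rho\}$. Put
$\phi^a(z)=\phi(z-a)$, which is supported in $R_\rho$. We test the equation
$\pa_t\eta+u\cdot\nabla\eta=-u\cdot z$ against $\phi^a$. Since
$\int(u\cdot z)\phi=\int fg$, we get
\beq\label{moving}
\int fg=-\frac d{dt}\int\eta\phi^a+\int\eta\,(u-\dot a)\cdot\nabla\phi^a
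-\int(u\cdot z)(\phi^a-\phi).
\eeq
By \eqref{circle}, \eqref{poinc} and the lemma,
\[
\|(u-\dot a)\cdot\nabla\phi^a\|^2
\le CU^2\int_{\rho/2}^{2\rho}\sup_{|z|=s}|\nabla\phi|^2\,s\,ds
\le CU^2\|\nabla g\|^2 .
\]
In the last term of \eqref{moving} we may replace $u$ by $u-v$, because
$\int(v\cdot z)(\phi^a-\phi)=(v\cdot a)\int\phi=0$. That term is therefore at
most $C\rho\cdot\rho U\cdot|a|\,\|\nabla\phi\|\le CUe\|\nabla g\|$. Averaging
in $t$ gives
\beq\label{ring}
\Bigl|\int\bar fg\Bigr|\le CU\bar e\,\|\nabla g\|
+CT^{-1}\bigl(e(0)+e(T)\bigr)\|g\| .
\eeq

Next suppose that $\rho\le2C_*\delta^{1/3}$ and that $g$ is supported in
$\{|z|\le2\rho\}$. On $\{|z|<3\rho\}$, the function $\bar f$ is within
$C\rho^2U$ in $L^2$ of an affine function whose gradient has length $|\bar v|$.
By the lemma,
\[
|\bar v|\le T^{-1}|a(T)-a(0)|+CU\le C\delta\rho^{-2}T^{-1}+CU .
\]
Since $\int g=0$ and $\|g\|\le C\rho\|\nabla g\|$, we obtain
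\beq\label{disc}
\Bigl|\int\bar fg\Bigr|\le C\rho^2(|\bar v|+U)\|g\|
\le C\delta\bigl(T^{-1}\|g\|+U\|\nabla g\|\bigr).
\eeq

Now take a general $g$. Let $\rho_j=2^{-j}\rho_0$, and let $n$ be the largest
index with $\rho_n\ge C_*\delta^{1/3}$. Fix a smooth $\omega$ equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$, and put $\omega_j=\omega(|z|/\rho_j)$. Then
\[
\omega_0g=\sum_{j=0}^ng_j,\qquad g_j=(\omega_j-\omega_{j+1})g\ \ (j<n),\qquad
g_n=\omega_ng,
\]
and $\Pi g_j=0$. On each circle, $\int g^2d\theta\le\int g_\theta^2d\theta$.
Thus $|z|^{-1}g$ is controlled in $L^2$ by $\nabla g$, and
\[
\sum\|\nabla g_j\|^2\le C\|\nabla g\|^2,\qquad \sum\|g_j\|^2\le C\|g\|^2 .
\]
The rings $R_{\rho_j}$ have bounded overlap, so the corresponding norms $e_j$
satisfy $\sum e_j(t)^2\le C\delta^2$ for every $t$. Apply \eqref{ring} to $g_j$
for $j<n$, apply \eqref{disc} to $g_n$, and sum by Cauchy--Schwarz. This proves
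\eqref{key} for $\omega_0g$. We do the same at the other pole. What is left of
$g$ is supported in a fixed band, and that case was treated above.
\qed

\subsection{The main estimate}\label{s23}

We return to the setting of \S\ref{s21}, and set
\[
\ep_*=\frac{\|w_*\|+D}\beta,\qquad \tau_*=\frac1{\beta T}.
\]

\begin{theorem}\label{tmain}
Assume \eqref{arnold}. Every smooth solution of \eqref{euler} satisfies, for
$s\le1$, $S\in\RR$ and $T>0$,
\[
\|(I-\Pi)\Av_{S,T}u\|_{H^s}\le
CD\Bigl(\ep_*^{\min\{1,(1-s)/3\}}+\tau_*^{\min\{1,(1-s)/2\}}\Bigr).
\]
In particular, taking $w_*=0$, we have \eqref{main}.
\end{theorem}

\demo
We may assume $D>0$. Let $F=(I-\Pi)\Av_{S,T}f$. By Proposition \ref{pstab},
$\|F\|_2\le D$, and Proposition \ref{ptrans} applies on $[S,S+T]$ with
$\delta=D/\beta$ and $U=C(\|w_*\|+D)$. Hence
\[
\Bigl|\int Fg\,dS\Bigr|\le CD\bigl(\ep_*\|g\|_1+\tau_*\|g\|_0\bigr)
\qquad\text{whenever }\Pi g=0 .
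\]
Let $E_N$ be the spectral projection of $\sqrt{-\Delta}$ onto $(0,N]$. For
$-2\le s\le1$, the choice $g=(-\Delta)^{s+1}E_NF$ gives
\[
\|E_NF\|_{s+1}\le CD\bigl(\ep_*N^{s+2}+\tau_*N^{\max\{s+1,0\}}\bigr),
\]
while $\|(I-E_N)F\|_{s+1}\le DN^{s-1}$. For $-1\le s\le1$ take
$N=\min\{\ep_*^{-1/3},\tau_*^{-1/2}\}$. For $-2\le s\le-1$ take
$N=\ep_*^{-1/3}$. The case $s<-2$ follows from the case $s=-2$.
\qed

\noindent{\sc Remark.}
For any fixed $w_*$, once $|\Omega|\min K\ge2\max|w_*'|$, the condition
\eqref{arnold} holds with $\beta=\frac12|\Omega|\min K$ and
$\Theta=3\max K/\min K$.

\subsection{Away from the poles}\label{s24}

Here we test with a nonlinear function of the transported quantity, in the
spirit of the wave activity densities of \cite{MS}.

\begin{theorem}\label{tband}
Let $\Sigma=\{y_1\le y\le y_2\}$ with $0<y_1<y_2<L$, and let $1\le p<2$. In the
setting of Theorem \ref{tmain},
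\[
\|(I-\Pi)\Av_{S,T}u\|_{L^p(\Sigma)}\le CD(\ep_*+\tau_*)^{1/2}.
\]
\end{theorem}

\demo
We may assume $p>1$. Let $g$ be smooth and supported in $\Sigma$, with
$\Pi g=0$, and take $\phi$ as in \S\ref{s22}. Extend both by zero to all
$y\in\RR$. Choose $\zeta\in C_0^\infty(0,L)$ equal to $1$ on $[y_1,y_2]$, and
put
\[
H(Q,y,\theta)=\zeta(y)\int_y^Q\phi(y',\theta)\,dy' .
\]
For $Q=y+\eta$, equation \eqref{transp} gives
$\frac d{dt}\int H\,dS=\int(f_yH_\theta-f_\theta H_y)\,dS$, where the
derivatives of $H$ are taken at fixed $Q$. Since $\int f_\theta\phi=-\int fg$,
this says
\[
\int fg\,dS=-\frac d{dt}\int H\,dS
+\int\Bigl(\zeta f_y\int_y^Qg\,dy'-\zeta'f_\theta\int_y^Q\phi\,dy'\Bigr)dS .
\]
We have $|\int_y^Qg\,dy'|\le|\eta|\,\mathcal Mg$, where $\mathcal M$ is the
uncentered Hardy--Littlewood maximal operator in $y$, and likewise for $\phi$.
This operator is bounded on $L^{p'}$, and $p'>2$. Also $\nabla f$ is bounded by
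$C(\|w_*\|+D)$ in $L^{2p/(2-p)}$. Averaging in $t$ and using H\"older's
inequality, we find, with $F$ as before,
\[
\Bigl|\int Fg\,dS\Bigr|\le CD(\ep_*+\tau_*)\|g\|_{L^{p'}} .
\]
Since $\Pi F=0$, it follows that $\|F\|_{L^p(\Sigma)}\le CD(\ep_*+\tau_*)$. Now
use $\|F\|_2\le D$ and
$\|\nabla F\|^2_{L^p(\Sigma)}\le C\|F\|_{L^p(\Sigma)}\|F\|_{W^{2,p}(\Sigma)}$.
\qed

\section{Stationary solutions concentrated at a pole}\label{s3}

We now show that the power of $\ep$ in \eqref{main} is attained. The solution
is a wave on the edge of a small polar core of constant absolute vorticity. We
tune the radius of the core so that the wave is at rest, and we choose the
surrounding zonal flow so that it confines the wave.

Let $r>0$ satisfy $\ell:=L/r^2\ge10$, and put
\[
y=r^2\sigma,\qquad P_r(\sigma)=r^{-2}P(r^2\sigma),\qquad
\kappa(\sigma)=K(r^2\sigma),\qquad 0\le\sigma\le\ell .
\]
Multiply the metric by $r^{-2}$. The new area element is $d\sigma\,d\theta$,
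and the new Laplacian is
$\Delta_r=r^2\Delta=\pa_\sigma P_r\pa_\sigma+P_r^{-1}\pa_\theta^2$. Integrals
and gradients in this section refer to the new metric, while the norms
$\|\cdot\|$ and $\|\cdot\|_s$ keep their earlier meaning. By \eqref{vort}, the
stream function $f=\Omega r^4\psi$ gives a stationary solution if
\beq\label{steady}
\{\psi,\ \Delta_r\psi-r^{-2}\chi\}=0 .
\eeq

All constants $c,C>0$ below are independent of $r$, and $A\approx B$ means
$c\le A/B\le C$. We have
\[
P_r\approx\sigma(1-\sigma/\ell),\qquad |P_r'|\le2,\qquad
\kappa\approx1,\qquad \pa_\sigma(-r^{-2}\chi)=\kappa .
\]
The derivatives of $P_r$ and $\kappa$ are bounded uniformly in $r$.

\subsection{A model operator}\label{s31}

Fix a smooth $\vartheta:\RR\to[0,1]$ equal to $0$ for $\sigma\le3$ and to $1$
for $\sigma\ge4$. Set
\[
\Gamma_1(\sigma)=A\Bigl(1-\frac\sigma\ell\Bigr)
-\int_\sigma^\ell(s-\sigma)\kappa(s)(1-\vartheta(s))\,ds,
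\]
with $A$ chosen so that $\Gamma_1(2)=0$. Then $A\approx1$ and
$\Gamma_1''=-\kappa(1-\vartheta)\le0$. We have $\Gamma_1=A(1-\sigma/\ell)$ on
$[4,\ell]$, and concavity gives $\Gamma_1\approx\sigma-2$ on $[0,4]$. Define
\[
V_+=\frac{P_r\kappa\vartheta}{\Gamma_1}\ge0,\qquad
\gamma(\mu)=\frac{P_r(\mu)\Gamma_1(0)}{\mu\,\Gamma_1(\mu)}\approx\frac1{2-\mu}
\quad(1\le\mu<2),
\]
with $V_+=0$ for $\sigma\le3$. On $[4,\ell]$, the function $AV_+/\sigma$ is a
fixed smooth positive function of $y\in[0,L]$. Hence
\beq\label{Vplus}
V_+\approx\sigma\ \text{ on }[4,\ell],\qquad |V_+'|\le C\ \text{ on }[0,\ell].
\eeq
For integers $k\ge0$ and for $\mu\in[1,2]$, put
\[
\mathcal E_k(\varphi)=\int_0^\ell\Bigl(P_r\varphi'^2+\frac{k^2}{P_r}\varphi^2
+V_+\varphi^2\Bigr)d\sigma,\qquad
\Lambda_k(\mu)=\min\{\mathcal E_k(\varphi):\varphi(\mu)=1\}.
\]
Evaluation at $\mu$ is a bounded functional for the norm $\mathcal E_k^{1/2}$,
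and it is norm continuous in $\mu$. So $\Lambda_k$ is positive, and both
$\Lambda_k$ and the minimizer $\varphi_k$ depend continuously on $\mu$.

\begin{lemma}\label{lgap}
There are $m\ge1$, $\mu_1\in(1,2)$ and $c_0\in(0,1)$, independent of $r$, and
an interval $[\mu_-,\mu_+]\subset[1,\mu_1]$, with the following properties. On
this interval, $|1-\gamma/\Lambda_k|\ge c_0$ for $k=0$ and for all $k\ge2m$.
Also, $1-\gamma/\Lambda_m$ is $\ge c_0$ at $\mu_-$ and is $\le-c_0$ at $\mu_+$.
\end{lemma}

\demo
If $k\ge1$ and $\mathcal E_k(\varphi)<\infty$, then $\varphi$ vanishes at $0$
and $\ell$. Therefore
\beq\label{twok}
2k\,\varphi(\mu)^2\le2k\int_0^\ell|\varphi\varphi'|\,d\sigma
\le\int_0^\ell\Bigl(P_r\varphi'^2+\frac{k^2}{P_r}\varphi^2\Bigr)d\sigma,
\eeq
so $\Lambda_k\ge2k$. A fixed test function gives $\Lambda_k\le C(1+k^2)$. We
can thus choose $m$ so that $\gamma-\Lambda_m\le-1$ at $\mu=1$, and then
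$\mu_1$ so that $\gamma-\Lambda_m\ge1$ at $\mu_1$, for all $r$.

For $k=m$ and $k=2m$, the energy bound gives
$|\varphi_k(\sigma)-1|\le C|\sigma-\mu|^{1/2}$ on $[\frac12,3]$. Hence
$\int\varphi_k^2/P_r\ge c_1$ for some $c_1\in(0,1)$. Using $\varphi_k$ as a
competitor for the index $k-m$, we get
\[
\Lambda_0+c_1\le\Lambda_m\le\Lambda_{2m}-c_1,\qquad \Lambda_{2m}\le C .
\]
Let $\mu_+$ be the first point where $\gamma-\Lambda_m=c_1/2$. Let $\mu_-$ be
the last point before $\mu_+$ where $\gamma-\Lambda_m=-c_1/2$. Between them,
$\Lambda_0+c_1/2\le\gamma\le\Lambda_{2m}-c_1/2$. Since $\Lambda_k$ increases
with $k$, the lemma follows.
\qed

Let $X$ be the space of $h\in H^1(M)$ that are even and $2\pi/m$-periodic in
$\theta$, with inner product
\[
\langle h,g\rangle=\int(\nabla h\cdot\nabla g+V_+hg)\,d\sigma\,d\theta .
\]
By \eqref{Vplus} and the Poincar\'e inequality on $\{\sigma\le5\}$,
\beq\label{Xnorm}
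\|h\|_X^2\approx\int\bigl(|\nabla h|^2+(1+\sigma)h^2\bigr)\,d\sigma\,d\theta .
\eeq
For $\sigma,\mu\in[\frac12,2]$ we also have
\beq\label{trace}
\int h(\mu,\theta)^2d\theta\le C\|h\|_X^2,\qquad
\int|h(\sigma,\theta)-h(\mu,\theta)|^2d\theta\le C|\sigma-\mu|\,\|h\|_X^2 .
\eeq
For $\mu\in[\mu_-,\mu_+]$, define a self-adjoint operator $\mathcal L_\mu$ on
$X$ by
\[
\langle\mathcal L_\mu h,g\rangle=\langle h,g\rangle
-\gamma(\mu)\int_0^{2\pi}h(\mu,\theta)g(\mu,\theta)\,d\theta .
\]
It is norm continuous in $\mu$ and preserves each Fourier mode
$k=0,m,2m,\dots$. On the mode $k$, it has the eigenvalue $1-\gamma/\Lambda_k$
with eigenvector $\varphi_k\cos k\theta$, and it is the identity on the
orthogonal complement of that vector. Put
\[
e_\mu=(\pi\Lambda_m)^{-1/2}\varphi_m\cos m\theta ,
\]
a unit vector. By Lemma \ref{lgap}, $\mathcal L_\mu$ is invertible on
$e_\mu^\perp$, with inverse of norm at most $1/c_0$.

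\subsection{A family of zonal solutions}\label{s32}

We next build zonal solutions at which the linearized problem is close to
$\mathcal L_\mu$. Let $0<\nu<(2-\mu_1)/4$ be small. Constants are independent
of $\mu\in[\mu_-,\mu_+]$, and of $\nu$ unless written $C_\nu$. Fix an even
$\varrho\in C_0^\infty(-1,1)$ with $\varrho\ge0$ and $\int\varrho=1$, and put
$\varrho_\mu(\sigma)=\nu^{-1}\varrho((\sigma-\mu)/\nu)$. Set
\[
\Gamma(\sigma)=\Gamma_1(\sigma)
-\frac{\Gamma_1(0)}\mu\int(s-\sigma)_+\,\varrho_\mu(s)\,ds .
\]
Then $\Gamma(0)=\Gamma(\ell)=0$. So the conditions $\psi_0'=\Gamma/P_r$ and
$\psi_0(3)=0$ define a smooth zonal function $\psi_0$ on $M$. It satisfies
$\Delta_r\psi_0=\Gamma'$, and
\beq\label{backgr}
\int(\Delta_r\psi_0)^2\,d\sigma\,d\theta\le C,
\eeq
because $\Gamma'$ is bounded on $[0,4]$ and equals $-A/\ell$ on $[4,\ell]$. The
function $q_0=\Delta_r\psi_0-r^{-2}\chi$ has derivative
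\[
q_0'=\kappa\vartheta+\mu^{-1}|\Gamma_1(0)|\,\varrho_\mu .
\]
Thus $q_0$ is locally constant outside $[\mu-\nu,\mu+\nu]\cup[3,\ell]$.

Let $I_1=[\mu-2\nu,\mu+2\nu]$ and $I_2=[\frac52,\ell]$. On $I_1$ we have
$\Gamma=\Gamma_1(\mu)+O(\nu)$, so $\psi_0'\approx-1$ there if $\nu$ is small.
On $I_2$ we have $\psi_0'\approx1/\sigma$. Hence there are smooth functions
$\Phi_i$ with $q_0=\Phi_i(\psi_0)$ on $I_i$, and
\beq\label{Vminus}
\Phi_1'(\psi_0)=-V_-,\qquad \Phi_2'(\psi_0)=V_+,\qquad
V_-=\bigl(\gamma(\mu)+O(\nu)\bigr)\varrho_\mu .
\eeq
The function $\Phi_1$ is constant near both ends of its domain, and $\Phi_2$ is
constant near its lower end. Extend them past these ends by constants. By
\eqref{Vplus}, $\Phi_2''(\psi_0(\sigma))=V_+'/\psi_0'=O(\sigma)$. Extend
$\Phi_2$ smoothly past $\psi_0(\ell)$, keeping $|\Phi_2''|\le C\ell$. This can
be done independently of $\mu$. Since $\psi_0'\approx1/\sigma$ on $I_2$, we get
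\[
|\Phi_2''(\psi_0(\sigma)+h)|\le C\sigma\quad(\sigma\in I_2,\ |h|\le1),
\qquad |\Phi_1''|\le C_\nu .
\]
Define
\[
\mathcal N(\sigma,h)=\Phi_i(\psi_0(\sigma)+h)-\Phi_i(\psi_0(\sigma))
\quad\text{for }\sigma\in I_i,
\]
and $\mathcal N=0$ for other $\sigma$. Write
$\mathcal N=(V_+-V_-)h+R(\sigma,h)$, so that $R(\sigma,0)=0$. There is $h_0>0$,
depending on $\nu$ but not on $r$ or $\mu$, such that for $|h|\le h_0$ the
function $\mathcal N$ vanishes near $\sigma=\mu\pm2\nu$ and near
$\sigma=\frac52$, and
\beq\label{Rlip}
|\pa_hR(\sigma,h)|\le\nu(1+\sigma).
\eeq
In particular, $\mathcal N$ is smooth on $M\times[-h_0,h_0]$.

Suppose now that $h\in C^\infty(M)$ satisfies
\beq\label{semilin}
\Delta_rh=\mathcal N(\sigma,h),\qquad |h|\le h_0,
\eeq
and put $\psi=\psi_0+h$. Near each point of $M$, the function
$\Delta_r\psi-r^{-2}\chi=q_0+\mathcal N$ equals $\Phi_1(\psi)$, $\Phi_2(\psi)$,
or a constant. So $\psi$ solves \eqref{steady}.

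\subsection{Non-zonal solutions}\label{s33}

\begin{theorem}\label{tpolar}
For every $\Omega\ne0$ and every $r\in(0,\sqrt{L/10}\,]$, the equation
\eqref{euler} has a smooth stationary solution with
\[
\|w\|\approx|\Omega|r^3,\qquad
\|(I-\Pi)u\|_{H^s}\ge c_s|\Omega|r^{4-s}\quad\text{for all }s\le1 .
\]
The constants depend only on $M$ and $s$.
\end{theorem}

\demo
Let $[h]$ be the point of $[-h_0,h_0]$ nearest to $h$. We first solve
\beq\label{trunc}
\Delta_rh=\widetilde{\mathcal N}(\sigma,h):=(V_+-V_-)h+R(\sigma,[h]).
\eeq
The right side respects the symmetries defining $X$. So, for $h\in X$, the weak
form of \eqref{trunc} is $\mathcal L_\mu h+\mathcal R_\mu(h)=0$, where
\[
\langle\mathcal R_\mu(h),g\rangle
=\gamma(\mu)\int h(\mu,\theta)g(\mu,\theta)\,d\theta
-\int V_-hg\,d\sigma\,d\theta+\int R(\sigma,[h])g\,d\sigma\,d\theta .
\]
We have $\mathcal R_\mu(0)=0$, and $\mathcal R_\mu(h)$ is continuous in $\mu$.
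By \eqref{Xnorm}, \eqref{trace}, \eqref{Vminus} and \eqref{Rlip}, the map
$\mathcal R_\mu:X\to X$ has Lipschitz constant at most $C\nu^{1/2}$. Fix $\nu$,
independently of $r$, so that this is at most $c_0/4$ and so that
$V_+\ge2\nu\sigma$ on $[4,\ell]$. From now on constants may depend on $\nu$.

Given $\alpha>0$, we look for $h=\alpha e_\mu+h^\perp$ with
$h^\perp\in e_\mu^\perp$. The component of the equation in $e_\mu^\perp$ is a
fixed point problem for $h^\perp$, with contraction constant $1/4$. Its
solution is continuous in $\mu$ and satisfies $\|h^\perp\|_X\le\alpha/3$. The
remaining equation is
\[
\alpha\bigl(1-\gamma(\mu)/\Lambda_m(\mu)\bigr)
+\langle\mathcal R_\mu(h),e_\mu\rangle=0 .
\]
The second term has size at most $c_0\alpha/3$. By Lemma \ref{lgap}, the left
side is positive at $\mu_-$ and negative at $\mu_+$, so it vanishes for some
$\mu$. We obtain a solution $h\in H^2(M)$ of \eqref{trunc} with
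\[
\langle h,e_\mu\rangle=\alpha,\qquad \|h\|_X\le2\alpha .
\]

We next remove the truncation. By \eqref{Vplus}, \eqref{Rlip} and the choice of
$\nu$,
\[
|\widetilde{\mathcal N}|\le C(1+\sigma)|h|,\qquad
h\widetilde{\mathcal N}\ge\bigl(c(1+\sigma)-C\bigr)h^2 .
\]
Multiply \eqref{trunc} by $(1+\sigma)h$ and integrate. Since
$\Delta_r\sigma=P_r'$, this gives
\[
\int(1+\sigma)\bigl(|\nabla h|^2+h\widetilde{\mathcal N}\bigr)
=\frac12\int P_r'h^2 .
\]
With \eqref{Xnorm}, it follows that
\beq\label{weighted}
\int(1+\sigma)^2h^2\le C\alpha^2,\qquad \int(\Delta_rh)^2\le C\alpha^2 .
\eeq
In the original metric, therefore,
\beq\label{upper}
\|h\|\le C\alpha r,\qquad \|\Delta h\|\le C\alpha/r .
\eeq
Agmon's inequality $\|h\|_{L^\infty}^2\le C\|h\|\,\|h\|_{H^2}$ on $M$ gives
$\|h\|_{L^\infty}\le C\alpha$. Fix $\alpha$, independently of $r$, so that
$C\alpha<h_0$. Then $h$ solves \eqref{semilin}, and it is smooth by elliptic
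regularity. Hence $f=\Omega r^4(\psi_0+h)$ is, up to an additive constant, the
stream function of a stationary solution. By \eqref{backgr} and
\eqref{weighted}, $\|w\|\le C|\Omega|r^3$.

Finally, let $\varphi(\sigma)\cos m\theta$ be the $m$th Fourier component of
$h$. The condition $\langle h,e_\mu\rangle=\alpha$ says that
$\varphi(\mu)=\alpha(\pi\Lambda_m)^{-1/2}\ge c$. The Dirichlet integral is
unchanged by rescaling the metric, so \eqref{twok} gives
$\|(I-\Pi)h\|_1\ge c$. By \eqref{upper},
\[
\|(I-\Pi)h\|_0\le Cr,\qquad \|(I-\Pi)h\|_2\le C/r .
\]
Logarithmic convexity now yields $\|(I-\Pi)h\|_{s+1}\ge c_sr^{-s}$: interpolate
the index $1$ between $s+1$ and $2$ if $s<0$, and between $0$ and $s+1$ if
$s>0$. This is the claimed lower bound. Its case $s=1$ gives
$\|w\|\ge c|\Omega|r^3$.
\qed

These solutions have $\ep\approx r^3$, and they equal their own time averages.
Letting $T\to\infty$ in \eqref{main}, we have the following.

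\begin{corollary}\label{csharp}
On every $M$, and for $-2\le s\le1$, the term $\ep^{(1-s)/3}$ in \eqref{main}
cannot be replaced by any function that is $o(\ep^{(1-s)/3})$ as $\ep\to0$.
\end{corollary}

\section{Further lower bounds}\label{s4}

It remains to treat the power of $\tau$ in \eqref{main}, the power of $\ep$ in
Theorem \ref{tband}, and the power of $\ep$ in \eqref{main} for $s<-2$. All
three examples are built from solutions of the linear equation
\beq\label{linear}
\pa_t\Delta f=\Omega Kf_\theta .
\eeq

\subsection{Rossby waves}\label{s41}

\begin{proposition}\label{ptau}
On every $M$, and for every $s\le1$, the exponent of $\tau$ in \eqref{main}
cannot be increased.
\end{proposition}

\demo
The problem $-\Delta g=\lambda Kg$, with $g=\varphi(y)\cos\theta$, has a
sequence of eigenvalues $\lambda\to\infty$. For $j=0,1,2$ we have
$\|g\|_j\approx\lambda^{j/2}\|g\|$, so logarithmic convexity gives
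$\|g\|_{s+1}\ge c_s\lambda^{(s-1)/2}\|g\|_2$. The function
$f_1=g(y,\theta-\Omega t/\lambda)$ solves \eqref{linear}. If
$|\Omega|T=(2n+1)\pi\lambda$, then $\Av_{0,T}f_1$ is a rotate of $g$ multiplied
by $\pm2\lambda\tau$.

Let $u_1=J\nabla f_1$, and let $u$ solve \eqref{euler} with
$u(0)=\alpha u_1(0)$. The Coriolis term does no work, so the difference
$v=u/\alpha-u_1$ satisfies $\frac d{dt}\|v\|\le C\alpha(1+\|v\|)$, with $C$
depending on $g$. As $\alpha\to0$, we therefore have $v\to0$ in $L^2$,
uniformly on $[0,T]$, and also $\ep\to0$. By lower semicontinuity of the norm,
\[
\liminf_{\alpha\to0}W^{-1}\|(I-\Pi)\Av_{0,T}u\|_{H^s}
\ge c_s\tau\lambda^{(s+1)/2}.
\]
With $n=0$ and $\lambda\to\infty$, the right side is a constant times
$\tau^{(1-s)/2}$. With $\lambda$ fixed and $n\to\infty$, it is a constant times
$\tau$.
\qed

The power $\ep^{1/2}$ in Theorem \ref{tband} is attained on $S^2$ by
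Rossby--Haurwitz waves, which also serve as test cases in
\cite[\S\S3.1--3.2]{T}. Let $g$ be a spherical harmonic of degree $k$ and order
$1$, with $\|\Delta g\|=1$. Take $\Omega=k(k+1)-2$ and $f=x_3+g$. Then
$q=-k(k+1)f$, so the solution is stationary, with $W\approx1$ and
$\ep\approx k^{-2}$. By the classical asymptotics of Legendre functions, along
the meridians in $\Sigma$ the function $g$ makes $\approx k$ oscillations of
amplitude $\approx k^{-2}|\cos\theta|$. Hence
$\|(I-\Pi)u\|_{L^1(\Sigma)}\ge c/k\approx\ep^{1/2}$ for large $k$.

\subsection{Two waves with the same frequency}\label{s42}

\begin{proposition}\label{ptwo}
On $S^2$ there are a smooth initial velocity, independent of $\Omega$, and
constants $T_0$ and $c_s>0$, such that for all $s\le1$ and $T\ge T_0$,
\[
\liminf_{|\Omega|\to\infty}|\Omega|\,\|(I-\Pi)\Av_{0,T}u\|_{H^s}\ge c_s .
\]
Consequently, for $s<-2$, the term $\ep$ in \eqref{main} cannot be replaced by
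$o(\ep)$.
\end{proposition}

\demo
Let $A=x_3(1-x_3^2)^{1/2}$ and $B=x_3(1-x_3^2)$, regarded as functions of $y$,
and set
\[
f_1=A\cos(\theta-\Omega t/6)+B\cos(2\theta-\Omega t/6).
\]
The two terms are spherical harmonics of degrees $2$ and $3$, and each solves
\eqref{linear}. A direct computation gives $\{f_1,\Delta f_1\}=E_0+E_1$, where
\[
E_0=3(2A'B+AB')\sin\theta,\qquad
E_1=3(2A'B-AB')\sin(3\theta-\Omega t/3).
\]
Both are finite sums of spherical harmonics, and $E_0\ne0$ because $A^2B$ is
not constant. On the complex harmonics of degree $k$ that occur in $E_0$ and
$E_1$, the operator $\pa_t\Delta-\Omega\pa_\theta$ acts as multiplication by
$\pm i\Omega$ and by $\pm i\Omega(k(k+1)/3-3)$, respectively. Since
$k(k+1)\ne9$, we can solve
\[
(\pa_t\Delta-\Omega\pa_\theta)f_2=-E_0-E_1,
\]
with $f_2$ and all its spatial derivatives $O(|\Omega|^{-1})$, uniformly in
$t$. Then $J\nabla(f_1+f_2)$ solves \eqref{euler} up to an error
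$O(|\Omega|^{-1})$ in $L^2$. Let $u$ be the solution with
$u(0)=J\nabla f_1(0)$. The $L^2$ energy estimate, in which the Coriolis term
cancels, gives
\[
\|u(t)-J\nabla f_1(t)\|\le Ce^{Ct}/|\Omega|,\qquad t\ge0,\ |\Omega|\ge1 .
\]

Now test the vorticity equation against $E_0$ and average over $[0,T]$:
\[
\Omega\int(\Av_{0,T}f)_\theta E_0\,dS
=\frac1T\int\bigl(w(T)-w(0)\bigr)E_0\,dS+\Av_{0,T}\int\{f,w\}E_0\,dS .
\]
The first term on the right is $O(1/T)$, uniformly in $\Omega$, by Proposition
\ref{pstab}. Since $\{f,w\}=\operatorname{rot}\operatorname{div}(u\otimes u)$,
the integral in the second term is a continuous quadratic form in $u\in L^2$.
So that term tends to $\int(E_0+E_1)E_0\,dS=\|E_0\|^2$ as $|\Omega|\to\infty$.
The left side is at most $C_s|\Omega|\,\|(I-\Pi)\Av_{0,T}u\|_{H^s}$ in absolute
value. This proves the lower bound for large $T$.

A bound of the form $CW(o(\ep)+\tau)$ would make the lower limit at most $C/T$,
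which is impossible once $T$ is large.
\qed

\end{document}
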